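\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\centerline{\Large\bf Twinkling exponents for the spectra of mixed quantum}
\centerline{\Large\bf maps and the Berry--Keating--Schomerus conjecture}
\vskip 0.6cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the growth exponents, as $N\to\infty$, of the moments of
$\Tr U^n$ for $N\times N$ quantum maps $U$ drawn from a smooth random
ensemble, for every time $n\ge3$ and every real order $p\ge2$. They result
from a competition between bifurcations of periodic orbits. The exponents
differ from those conjectured by Berry, Keating \& Schomerus for the spectral
fluctuations of mixed systems, and we prove that their conjecture, formulated
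for quantum maps, fails for the exact eigenphase counting function. The
dominant contributions come from thin rings of almost periodic points around
elliptic orbits. For example, the second moment is $N^{1-2/n+o(1)}$ for all
large $n$ as soon as the ensemble contains an elliptic fixed point.
\end{abstract}

\section{Introduction}

Let $H(z,t)$, with $z\in\mathbb T^2$ and $0\le t\le1$, be the random
Hamiltonian
\begin{equation}\label{ens}
H=H_0+\sum_{k\ge1}\lambda_ku_k .
\end{equation}
Here $H_0$ and the $u_k$ are smooth real functions, and the span of the $u_k$
is dense in $C^\infty(\mathbb T^2\times[0,1])$. The $\lambda_k$ are
independent and uniform on $(-\sigma_k,\sigma_k)$, where $\sigma_k>0$ and
$\sum_k\sigma_k\|u_k\|_{C^l}<\infty$ for every $l$. A \emph{member} of the
ensemble is any Hamiltonian (\ref{ens}) with all $|\lambda_k|<\sigma_k$, and
$\av{\cdot}$ denotes the ensemble average.

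Let $\phi^t$ be the flow of $H$, and let $\Gamma\in SL(2,\mathbb Z)$ be a fixed
quantizable matrix \cite{HB}, possibly the identity. The area-preserving map
$f=\Gamma\circ\phi^1$ is quantized by the $N\times N$ unitary matrix
\begin{equation}
U=U_\Gamma\;{\rm T}\!\exp\Big(-\frac i\hbar\int_0^1\Op(H(\cdot,t))\,dt\Big),
\qquad \hbar=\frac1{2\pi N},
\end{equation}
where $U_\Gamma$ is the quantum cat map and $\Op$ is Weyl quantization. The
fluctuating part of the eigenphase counting function is
\begin{equation}\label{Nfl}
{\cal N}_{\rm fl}(\theta)=\sum_{n\ne0}\frac{\Tr U^{-n}}{2\pi in}\,e^{in\theta}.
\end{equation}
Our subject is the large-$N$ behaviour of the moments
\begin{equation}
M_p=\av{\int_0^{2\pi}|{\cal N}_{\rm fl}(\theta)|^p\,\frac{d\theta}{2\pi}},
\end{equation}
and of their smoothed versions $M_{p,T}$, in which the sum (\ref{Nfl}) is
restricted to $|n|\le T$.

In the theory of singularity-dominated strong fluctuations, which began with
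Berry's work on twinkling starlight \cite{B1}, the moments of a fluctuating
quantity are governed by rare degeneracies. Each degeneracy contributes a power
of the small parameter, and the largest power wins. Fyodorov \& Keating
\cite{FK} proved a prediction of this kind, made in \cite{BK}, for negative
moments of characteristic polynomials of the GOE; see also \cite{FoK}. They
pointed out that the earlier applications of the theory had remained heuristic.

One of those applications concerns the spectra of systems that are neither
integrable nor fully chaotic. Berry, Keating \& Schomerus \cite{BKS} (BKS
below), following \cite{BKP}, argued that the moments of ${\cal N}_{\rm fl}$,
averaged over parameters, are dominated by bifurcations of periodic orbits.
Their conjecture is that $M_p$, for even $p$, grows with the universal exponent
\begin{equation}\label{bks}
\max_{K\ge1}\Big(\frac{pK}{K+1}-\frac K2\Big),
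\end{equation}
where $K$ is the codimension of the bifurcation. They work with systems of two
freedoms, through the normal forms of the Poincar\'e map. We consider the same
question for quantum maps, the setting in which the effect was tested in
\cite{BKP}. We know of no earlier rigorous result on these exponents.

Our first aim is to solve the competition for each trace. Let $n\ge3$, and let
$J_n$ consist of all integers $j\ge n$ and all even $j$ with $4\le j<n$. Say
that the ensemble \emph{contains a bifurcation of type $(n,j)$} if, for some
member, $f$ has a fixed point $z_*$ whose multipliers are primitive $n$th roots
of unity and
\[
f^n(z)=z+O(|z-z_*|^{j-1}).
\]
With $a,b$ non-negative integers and $x_+=\max(x,0)$, put
\begin{equation}\label{nu}
\nu_{n,j}(p)=p\Big(1-\frac2j\Big)
-\sum_{\substack{a\equiv b\ ({\rm mod}\ n)\\ 0<a+b<j}}\Big(1-\frac{a+b}j\Big)
+\Big(\frac2j-\frac2n\Big)_+ ,
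\end{equation}
and let $\nu_n(p)=\max_{j\in J_n}\nu_{n,j}(p)$.

\begin{theorem}\label{T1}
Let $n\ge3$ and $p\ge2$.

(a) For every ensemble and every $\varepsilon>0$,
$\av{|\Tr U^n|^p}\le CN^{\nu_n(p)+\varepsilon}$. The same bound holds for
$\Tr U^{n'}$ whenever $n'$ divides $n$.

(b) If the ensemble contains a bifurcation of type $(n,j)$ with $j\in J_n$,
then $\av{|\Tr U^n|^p}\ge cN^{\nu_{n,j}(p)}$ for large $N$, with $c>0$.
\end{theorem}

Thus $\av{|\Tr U^n|^p}=N^{\nu_n(p)+o(1)}$ whenever the winning bifurcation
occurs in the ensemble. For given $n$, $p$, $H_0$ and $\Gamma$, it does occur
once finitely many of the $\sigma_k$ are large enough.

Our second aim is to test (\ref{bks}). Define
\begin{equation}\label{mu}
\mu_K(p)=\frac{pK+1}{K+1}-\frac K2,\qquad \mu(p)=\max_{K\ge1}\mu_K(p).
\end{equation}
Say that the ensemble satisfies $(E_K)$ if, for some member, $f$ has a fixed
point at which it takes the form $z\mapsto e^{i\vartheta}z+O(|z|^{2K+1})$ in
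suitable local symplectic coordinates. A fixed point undergoing the bifurcation
responsible for the $K$th term of (\ref{bks}) is of this kind. Condition
$(E_1)$ holds whenever some member has an elliptic fixed point. Every $(E_K)$
holds if $H_0=0$ and $\Gamma=1$.

\begin{theorem}\label{T2}
Let $p\ge2$ and $\varepsilon>0$.

(a) For every ensemble and every $T\ge4$,
$M_{p,T}\le CN^{\mu(p)-2/T+\varepsilon}$.

(b) If $(E_K)$ holds, then for every sufficiently large fixed $T$ and large $N$,
\[
M_{p,T}\ge cN^{\mu_K(p)-2/T},\qquad\text{and}\qquad
M_p\ge cN^{\mu_K(p)-\varepsilon}.
\]
\end{theorem}

The exponent $\mu_K(p)$ exceeds the $K$th term of (\ref{bks}) by $1/(K+1)$. So
(\ref{bks}) fails for every $p$ in any ensemble with a fixed point undergoing
the bifurcation that was expected to dominate. For $p=4$ a single elliptic
fixed point is enough. The first values are as follows.
\[
\begin{array}{c|cccccc}
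p&2&4&6&8&10&12\\ \hline
\text{formula (\ref{bks})}&1/2&5/3&3&9/2&6&38/5\\
\mu(p)&1&2&10/3&19/4&25/4&39/5
\end{array}
\]
When $(E_K)$ holds for a maximizing $K$, the smoothed moments have the exact
exponent $\mu(p)-2/T$ for all large $T$. This depends on the smoothing, and the
universal quantity is its limit $\mu(p)$. The difference
$\mu(p)-p/2=0,0,\frac13,\frac34,\frac54,\frac95,\dots$ is the twinkling
exponent of a one-dimensional screen \cite{B1,Han}. Hence $\mu(p)$ is the
exponent that the Berry--Tabor sum over tori \cite{BT} suggests for an ensemble
of \emph{integrable} maps.

Three things are not proved here. We do not remove the factor $N^\varepsilon$,
so logarithms like those of \cite{FK,Han} are not resolved. We do not find the
exact exponents for $n=1,2$. And for the unsmoothed $M_p$ we have only the
lower bound, since an upper bound would require control of times growing
with $N$.

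The normal forms we meet go back to Meyer \cite{Mey}. Their semiclassical use,
including the observation that satellite orbits of high repetition number act
like a torus, is due to Ozorio de Almeida \& Hannay \cite{OH} and Sieber
\cite{Sie}. The symmetric reduction of the action is a known device in
bifurcation theory \cite{BF}. The main analytic input is Drury's restriction
theorem for curves \cite{Dru}. Its critical exponent is that of Tarry's problem
\cite{ACK}, whose two-dimensional version was solved in \cite{BGZZ}.

Section \ref{sec2} explains heuristically where (\ref{nu}) comes from. Section
\ref{sec3} proves both theorems, using an integral estimate that is established
in the Appendix.

\section{Disc and ring contributions}\label{sec2}

This section is motivation only, and the proofs do not rely on it.

Near a fixed point whose multipliers are close to primitive $n$th roots of
unity, the contribution to $\Tr U^n$ has the form
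\begin{equation}
\frac1\hbar\int e^{i\Phi(y)/\hbar}\,d^2y,\qquad
\Phi=\sum_{a\equiv b\ ({\rm mod}\ n)}x_{ab}\,y^a\bar y^{\,b},
\end{equation}
where $y\in\mathbb C$ and the coefficients vary with the parameters. Write
$I=|y|^2$.

Consider first a disc $I\le\hbar^{2/j}$. If the phase is almost constant on it,
the contribution is of size $N^{1-2/j}$. This requires
$|x_{ab}|\lesssim\hbar^{1-(a+b)/j}$ whenever $0<a+b<j$. Multiplying the $p$th
power of the amplitude by the probability gives the first two terms of
(\ref{nu}). For $j=2K+2\le n$ only the powers $I,\dots,I^K$ are involved, and
one recovers the $K$th term of (\ref{bks}).

The constant multiplying that power is formally
\begin{equation}\label{div}
\int_{\mathbb R^K}dx\,\Big|\int_0^\infty
\exp\Big\{i\Big(I^{K+1}+\sum_{l=1}^Kx_lI^l\Big)\Big\}dI\Big|^p .
\end{equation}
This integral diverges, because the inner integral does not decay along the
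curve on which the phase is $(I-I_0)^{K+1}+{\rm const}$ with $I_0\to\infty$. In
the original variables, a ring $|I-I_0|\le\hbar^{1/(K+1)}$ has the same area as
the disc, and the phase is equally likely to be flat on it.

The divergence is cut off by the first non-radial term, which has size
$I^{n/2}$ and destroys the ring when $I_0\gg\hbar^{2/n}$. There are therefore
$N^{1/(K+1)-2/n}$ available rings, and this gives the last term of (\ref{nu}).
In \cite{FK} the cutoff of a divergent scaled integral produces a logarithm.
Here it produces a power:
\begin{equation}\label{ring}
\nu_{n,2K+2}(p)=\mu_K(p)-\frac2n\qquad(2K+2\le n).
\end{equation}

\section{Moments of the traces}\label{sec3}

We now prove that discs and rings contribute as described and that nothing
else contributes more. We write $A\lesssim B$ for $A\le CB$ with $C$
independent of $\hbar$. The closure ${\cal H}$ of the set of members is compact
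in $C^\infty$.

\subsection{Local form of the trace}\label{local}

Fix $H_*\in{\cal H}$, with map $f_*$, and a point $z_*\in\mathbb T^2$. Let
$\chi$ be a smooth function supported near $z_*$, and let $H$ be near $H_*$. We
use the following standard consequences of the calculus of Fourier integral
operators \cite[Chs.~10--11]{Zw}, \cite[Ch.~8]{GS}, which pass to the torus by
periodization \cite{BDB}. All bounds are uniform in $H$.

If $f_*^nz_*\neq z_*$, then $\Tr(U^n\Op\chi)=O(\hbar^\infty)$. Otherwise let
$n_0$ be the minimal period of $z_*$, and write $n=n_0d$. Choose linear
symplectic coordinates centred at $z_*$ in which
$f^{n_0}:(x,\xi)\mapsto(x',\xi')$ has $\partial x'/\partial x\ne0$. Then
$f^{n_0}$ has a generating function $S(x',\xi)$, normalized as the action, with
$\xi'=\partial_{x'}S$ and $x=\partial_\xi S$. Microlocally, $U^{n_0}$ has
kernel $\hbar^{-1}\int e^{i(S(x',\xi)-x\xi)/\hbar}b_0\,d\xi$ with an elliptic
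amplitude $b_0$. Composing $d$ copies gives
\begin{equation}\label{tr}
\Tr(U^n\Op\chi)=\hbar^{-d}\int_{\mathbb R^{2d}}e^{i\Sigma(\zeta)/\hbar}
b(\zeta)\,d\zeta+O(\hbar^\infty),
\end{equation}
where
\[
\Sigma(\zeta)=\sum_{t\in\mathbb Z/d}\big(S(\zeta_t)-x_t\xi_t\big),\qquad
\zeta_t=(x_{t+1},\xi_t).
\]
The amplitude $b$ is bounded together with its derivatives in $\zeta$ and in
the $\lambda_k$. Its support can be made to shrink to $0$ with that of $\chi$.
It is bounded away from zero near $0$ if $\chi=1$ near $z_*$.

Finally, by the Hamilton--Jacobi equation, a variation $\delta H$ changes $S$ by
\begin{equation}\label{HJ}
\delta S(x',\xi)=\sum_{t=0}^{n_0-1}h(f^tz),\qquad
h(z)=-\int_0^1\delta H(\phi^tz,t)\,dt,\qquad z=(x,\xi).
\end{equation}

Every smooth $h$ arises in this way: take $\delta H=-h\circ(\phi^t)^{-1}$. The
points $f_*^tz_*$, $0\le t<n_0$, are distinct, so $\delta S$ can be any germ at
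$0$. The span of the $u_k$ is dense, and so we obtain the following.

\medskip\noindent
(V) \emph{For each $M$ there is $L$ such that the map sending
$(\lambda_1,\dots,\lambda_L)$ to the $M$-jet of $S$ at $0$ is a submersion
at $H_*$.}

\begin{lemma}\label{L1}
Let $f_*^nz_*=z_*$ and fix $M$. For $H$ near $H_*$ and $\chi$ of small support,
\begin{equation}\label{red}
\Tr(U^n\Op\chi)=\hbar^{-1}\int_{\mathbb C}e^{i\Phi(y)/\hbar}a(y)\,d^2y
+O(\hbar^\infty).
\end{equation}
The amplitude $a$ has the properties listed for $b$. The phase $\Phi$ is
invariant under rotation through $2\pi/r$, for some divisor $r$ of $n$. For
large $L$, the map sending $(\lambda_1,\dots,\lambda_L)$ to the $M$-jet of
$\Phi$ at $0$ is a submersion into the space of invariant polynomials of degree
at most $M$.
\end{lemma}

\begin{proof}
The function $\Sigma$ is invariant under the cyclic shift of the $\zeta_t$, and
its critical points are the $d$-periodic orbits of $f^{n_0}$. At $H_*$, the
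kernel of its Hessian at $0$ consists of the $d$-periodic orbits of the
linearized map. This kernel has dimension at most $2$.

We choose a plane $E=\{(R^ty)_t:y\in\mathbb R^2\}$ containing the kernel, where
$R$ is a matrix with $R^d=1$.
\begin{itemize}
\item If the kernel has dimension $2$, let $E$ be the kernel. Then $R$ is
conjugate to the linearized map.
\item If it has dimension $1$, the shift acts on it by $\pm1$. Take $R=\pm1$.
\item If it is trivial, take $R=1$.
\end{itemize}
In each case $E$ and $E^\perp$ are invariant under both the shift and the
Hessian, and the Hessian is non-degenerate on $E^\perp$.

For small $y$, and $H$ near $H_*$, there is therefore a unique small point
$\zeta(y)\in(R^ty)_t+E^\perp$ at which $\Sigma$ is stationary along $E^\perp$.
By uniqueness, $\zeta_t(y)=\zeta_0(R^ty)$. At $H_*$ we have
$\zeta_0(y)=y+O(|y|^2)$. Stationary phase along $E^\perp$ turns (\ref{tr}) into
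(\ref{red}), with $\Phi(y)=\Sigma(\zeta(y))$. This function is $R$-invariant,
and a linear change of $y$ makes $R$ a rotation of some order $r$ dividing $d$.

Since $\Sigma$ is stationary along $E^\perp$,
\begin{equation}\label{var}
\delta\Phi(y)=\sum_{t\in\mathbb Z/d}\delta S\big(\zeta_0(R^ty)\big).
\end{equation}
As $\zeta_0$ is a local diffeomorphism, (V) shows that the $M$-jet of
$\delta\Phi$ can be any invariant polynomial.
\end{proof}

\subsection{Polynomial phases}

The non-constant real polynomials invariant under rotation through $2\pi/n$ are
spanned, modulo constants, by the monomials $I^l$,
$I^l\,{\rm Re}\,y^{bn}$ and $I^l\,{\rm Im}\,y^{bn}$. For a finite set
${\cal A}$ of these, let $W({\cal A})$ be half the sum of their degrees. We use
the sets
\[
{\cal R}_K=\{I,\dots,I^K\},\qquad
{\cal R}_K^+={\cal R}_K\cup\{{\rm Re}\,y^n\},
\]
and the set ${\cal P}_m$ of all non-constant invariant monomials of degree at
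most $m$. The next lemma is proved in the Appendix.

\begin{lemma}\label{L2}
Let $n\ge3$. Suppose either that ${\cal A}$ is ${\cal R}_K$ or ${\cal R}_K^+$
and $p>K(K+1)/2+1$, or that ${\cal A}={\cal P}_m$ with $m\ge n$ and
$p>W({\cal P}_m)$. Then, uniformly over measurable $F$ with $|F|\le1$,
\[
\int_{\mathbb R^{\cal A}}\Big|\int_{1\le I\le2}
\exp\Big\{i\sum_{\alpha\in{\cal A}}x_\alpha\alpha(y)\Big\}F(y)\,d^2y\Big|^pdx
\le C .
\]
\end{lemma}

Uniformity in $F$ is essential, since it lets us absorb all the other terms of
the phase into $F$.

\begin{lemma}\label{L3}
Let $n\ge3$ and $p\ge2$, let $r$ divide $n$, and let $M\ge M_0(n,p)$. Let $P$
be a random element of the space of real polynomials of degree at most $M$ that
vanish at $0$ and are invariant under rotation through $2\pi/r$. Suppose its
law is supported in a fixed bounded set and has density at most $B$, where
$B\ge1$. Then for non-random $F$ with $|F|\le1$, supported in the unit disc,
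\[
\av{\Big|\hbar^{-1}\int e^{iP/\hbar}F\,d^2y\Big|^p}\lesssim
B\,\hbar^{-\nu_n(p)-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Since $r$ divides $n$, the space contains each set ${\cal A}$ of Lemma
\ref{L2}, provided $M$ is large. Restrict the integral to an annulus
$t\le I\le2t$ and rescale it to $1\le I\le2$. Integrate first over the
coefficients of ${\cal A}$, with the others held fixed. For $p$ as in Lemma
\ref{L2} this gives
\begin{equation}\label{ann}
\av{\Big|\int_{t\le I\le2t}e^{iP/\hbar}F\,d^2y\Big|^p}\lesssim
B\,\hbar^{|{\cal A}|}\,t^{\,p-W({\cal A})}.
\end{equation}

For ${\cal A}={\cal P}_m$ we use (\ref{ann}) as it stands. For ${\cal R}_K$ and
${\cal R}_K^+$ we take the geometric mean of the two bounds, with weights
$1-2/n$ and $2/n$. In both cases the result is $B\hbar^\kappa t^{p-p_*}$, valid
for $p>p_*$, where
\begin{equation}\label{pts}
\begin{aligned}
(p_*,\kappa)&=\big(\tfrac12K(K+1)+1,\ K+\tfrac2n\big), &&1\le K<n/2,\\
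(p_*,\kappa)&=\big(W({\cal P}_m),\ |{\cal P}_m|\big), &&m\ge n .
\end{aligned}
\end{equation}
By Minkowski's inequality the sum over dyadic $t\le1$ converges. Taking $p$
close to $p_*$ and applying H\"older's inequality, we find that the moment of
order $p_*$ in the lemma is $\lesssim B\hbar^{-(p_*-\kappa)-\varepsilon}$.

The values $p_*$, in the order listed, are non-decreasing. They start at $2$
and tend to infinity. Substitution in (\ref{nu}) shows that the $K$th point
$(p_*,p_*-\kappa)$ lies on the line $\nu_{n,j}$ for $j=\min(2K+2,n)$, and also
for $j=2K$ if $K\ge2$. The $m$th point lies on the lines with $j=m$ and
$j=m+1$. Any two consecutive points therefore lie on a common line $\nu_{n,j}$
with $j\in J_n$. The logarithm of a moment is convex in $p$, and the lemma
follows.
\end{proof}

\subsection{The upper bound}

We need an elementary density estimate. Suppose a map from a bounded region of
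$\mathbb R^L$ to $\mathbb R^D$ has bounded $C^2$ norm on a neighbourhood of the
region, and its differential has a right inverse of norm at most $1/\sigma$,
with $\sigma\le1$. Then the image of Lebesgue measure has density
$O(\sigma^{-2D})$. To see this, cover the region by $O(\sigma^{-L})$ balls of
radius $c\sigma$. On each ball, fix the $L-D$ coordinates along the kernel of
the differential at the centre. The map is injective in the remaining
coordinates, with Jacobian $\gtrsim\sigma^D$. Each ball thus contributes
density $O(\sigma^{L-2D})$.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Choose constants in the following order: a small $\eta'>0$; an integer
$M'\ge\max(2/\eta',M_0)$; the integer $M_1=n(M'+1)$; a small $\eta>0$; and an
integer $M\ge\max(2/\eta,M_1)$.

By compactness of ${\cal H}$ and $\mathbb T^2$ and a partition of unity, it
suffices to bound one integral (\ref{red}), for $H$ in a small neighbourhood of
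some $H_*$. We condition on the $\lambda_k$ with $k>L$.

Split the domain of integration into the disc $|y|\le\hbar^\eta$ and
$O(\hbar^{-2\eta'})$ outer pieces of diameter at most $\hbar^{\eta'}$. On the
disc, replace $\Phi$ and $a$ by their Taylor polynomials of order $M$ at $0$. On
each outer piece, use Taylor polynomials of order $M'$ at a point $y_0$ of the
piece. The integrand changes by $O(\hbar)$, so (\ref{red}) changes by $O(1)$.
The Taylor coefficients of $a$ are bounded. Each piece is therefore bounded by
finitely many integrals of the form in Lemma \ref{L3}, in which $F$ is a
monomial times the indicator function of the piece.

On the disc, Lemma \ref{L1} and the density estimate give $B\lesssim1$.

For an outer piece put $\rho=|y_0|\ge\hbar^\eta$. We claim that the map sending
$\lambda$ to the $M'$-jet of $\Phi$ at $y_0$ has a differential with a right
inverse of norm $O(\rho^{-M_1})$. The orbit of $y_0/\rho$ under the rotations
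consists of $r$ well-separated points. By Hermite interpolation and averaging
over the rotations, any $M'$-jet of norm at most $1$ at $y_0/\rho$ is the jet
of an invariant polynomial $Q$ with degree at most $M_1$ and bounded
coefficients. By Lemma \ref{L1} there is a direction $v$, with
$|v|\lesssim\rho^{-M_1}$, such that $\partial_v\Phi$ has $M_1$-jet $Q(y/\rho)$
at $0$. In the variable $y/\rho$, the Taylor remainder of $\partial_v\Phi$ and
its first $M'$ derivatives are $O(|v|\rho^{M_1+1})=O(\rho)$. If the support of
$a$ is small enough, this error is removed by a Neumann series, which proves
the claim.

Lemma \ref{L3} now applies to the outer piece with $r=1$ and
$B\lesssim\hbar^{-2DM_1\eta}$, where $D=\binom{M'+2}2$. Adding the pieces,
\[
\av{|\Tr U^n|^p}\lesssim
\hbar^{-\nu_n(p)-\varepsilon-2p\eta'-2DM_1\eta}+1 .
\]
The extra exponents are as small as we please, and $\nu_n(p)\ge0$. For a
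divisor $n'$ of $n$, the order $r$ divides $n'$ and hence $n$, so the same
proof applies.
\end{proof}

\subsection{The lower bound}

The difficulty here is that other periodic orbits might cancel the disc or
ring. We remove them by Fourier filtering in a single parameter.

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Let $H_*$ and $z_*$ realize the bifurcation. In Lemma \ref{L1} we then have
$n_0=1$ and $r=d=n$. Put
\[
\omega=2/j,\qquad \omega'=2/\max(j,n),\qquad w=\hbar^\omega,\qquad
M=3\max(j,n).
\]
Let $P_x$ be the $M$-jet of $\Phi-\Phi(0)$ at $0$. Here $x=(x_\alpha)$ is its
list of coefficients, and $x_l$ denotes the coefficient of $I^l$.

At $H_*$, the orbit of a point $z$ near $z_*$ closes up to $O(|z-z_*|^{j-1})$.
It therefore gives a point $\zeta$ with
$\nabla\Sigma(\zeta)=O(|z-z_*|^{j-1})$, whose component $y$ in $E$ is a local
coordinate for $z$. Non-degeneracy along $E^\perp$ gives
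$\zeta-\zeta(y)=O(|y|^{j-1})$, and hence $\nabla\Phi(y)=O(|y|^{j-1})$. So at
$H_*$ all the $x_\alpha$ of degree less than $j$ vanish.

\medskip\noindent\emph{Step 1: a parameter that singles out $z_*$.}
By (\ref{HJ}) and (\ref{var}), we can choose $h\ge0$, vanishing only at $z_*$,
such that $\delta\Phi=I$ near $y=0$. Take a cutoff $\chi_0$ of small support
that equals $1$ near $z_*$. At any $n$-periodic point $z$ in the support of
$1-\chi_0$, the value of $\delta\Phi$ at the centre of the corresponding chart
is $\sum_{t<n}h(f_*^tz)$. This is bounded below by a positive constant.

Approximate this variation by a finite combination of the $u_k$, and correct
its jet using Lemma \ref{L1}. We obtain a direction $v\in\mathbb R^L$ with the
same positivity, for which $\partial_v\Phi$ has $M$-jet exactly $I$ at $H_*$.
Decompose $1-\chi_0$ into cutoffs of small support, as in Section \ref{local}.

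Complete $x$ to local coordinates $(x,x')$ on $\mathbb R^L$, using linear
functions $x'$ that annihilate $v$. Then $\partial/\partial x_1=v$ at $H_*$.
Condition on the $\lambda_k$ with $k>L$ lying close to their values at $H_*$,
an event of positive probability. The coordinates $(x,x')$ then have density
bounded below on a fixed small box around their values at $H_*$.

In every chart let $\Psi$ denote the phase minus $\Phi(0)$, where $\Phi(0)$
always refers to the chart of $\chi_0$. By continuity, throughout the box,
\begin{equation}\label{pos}
\partial_{x_1}\Psi\ge I/2\ \text{ in the chart of }\chi_0,\qquad
\partial_{x_1}\Psi\ge c\ \text{ in all the others}.
\end{equation}
In the chart of $\chi_0$, all $x_1$-derivatives of $\Psi$ are $O(I)$, by
rotation invariance.

\medskip\noindent\emph{Step 2: the filter.}
Write $G=e^{-i\Phi(0)/\hbar}\Tr U^n$. Fix a non-zero even
$\beta\in C_c^\infty(\mathbb R)$ whose transform
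$\hat\beta(s)=\int e^{is\tau}\beta(\tau)\,d\tau$ is non-negative. For a small
constant $\gamma>0$ and $0\le I_0\le2\gamma\hbar^{\omega'}$, define
\begin{equation}\label{filt}
\tilde G=\int G\Big(x_1+\frac{\hbar\tau}{\gamma w}\Big)
e^{-i\tau I_0/(\gamma w)}\beta(\tau)\,d\tau ,
\end{equation}
with the other coordinates held fixed.

Insert (\ref{red}). In the other charts, and in the region
$I>\hbar^{3\omega'/4}$ of the chart of $\chi_0$, the $\tau$-derivative of the
total phase is
\[
\frac{\partial_{x_1}\Psi-I_0}{\gamma w}\gtrsim\hbar^{-\omega'/4},
\]
by (\ref{pos}). The higher $\tau$-derivatives are bounded by a multiple of the
first. Repeated integration by parts shows that these regions contribute
$O(\hbar^\infty)$.

In the remaining region we replace $\Psi$ by $P_x$, which is linear in $x_1$,
and we evaluate $a$ at $\tau=0$. The integrand changes by $O(\hbar/w)$. The
total error is $O(\hbar^{3\omega'/4}/w)$, and this is $o(w/\hbar)$ because
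either $\omega\le1/2$ or $\omega=\omega'\le2/3$. Thus
\begin{equation}\label{main}
\tilde G=\hbar^{-1}\int_{I\le\hbar^{3\omega'/4}}e^{iP_x/\hbar}\,a(y)\,
\hat\beta\Big(\frac{I-I_0}{\gamma w}\Big)d^2y+o(w/\hbar).
\end{equation}

Call $x$ \emph{flat} if, for some $I_0$ as above, $P_x/\hbar$ varies by at most
$C\gamma^{1/2}$ on the set $|I-I_0|\le\gamma^{1/2}w$. Here $C$ is a constant
independent of $\gamma$. We have $a(y)=a(0)+o(1)$ in (\ref{main}), with $a(0)$
bounded away from zero, and $\hat\beta$ is non-negative and rapidly decreasing.
Hence, for $\gamma$ small enough, $|\tilde G|\gtrsim w/\hbar$ at every flat $x$.

On the other hand,
$|\tilde G|\le\int|G(x_1+\hbar\tau/\gamma w)||\beta(\tau)|\,d\tau$, whatever the
value of $I_0$. By Minkowski's inequality,
\begin{equation}\label{low}
\av{|\Tr U^n|^p}\gtrsim N^{p(1-2/j)}\times
\text{(measure of the flat $x$ in a slightly smaller box)}.
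\end{equation}

\medskip\noindent\emph{Step 3: the measure of the flat set.}
If $j\ge n$, take $I_0=0$. Then $x$ is flat provided
$|x_\alpha|\le\hbar^{1-\deg\alpha/j}$ for all $\alpha$ of degree less than $j$.
The measure of this set, inserted in (\ref{low}), gives $N^{\nu_{n,j}(p)}$.

If $j=2K+2<n$, then $w^{K+1}=\hbar$. Let $R(I)=\sum_lx_lI^l$ be the radial part
of $P_x$. Restrict $x_{K+1}$ to a fixed closed interval not containing $0$. Let
$I_0$ run through a grid of spacing $w$ in
$[\gamma\hbar^{2/n},2\gamma\hbar^{2/n}]$, and impose the conditions
\begin{equation}\label{ev}
|R^{(l)}(I_0)|\le w^{K+1-l},\qquad l=1,\dots,K .
\end{equation}
The non-radial part of $P_x$ is $O(I^{n/2})=O(\gamma^{n/2}\hbar)$ on the ring,
so such $x$ are flat.

The conditions (\ref{ev}) are triangular in $x_1,\dots,x_K$. They confine these
coefficients to a set of measure $\asymp w^{K(K+1)/2}=\hbar^{K/2}$, which lies
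within $o(1)$ of the origin. Since $|R^{(K+1)}|\gtrsim1$ on the range of $I_0$,
the condition with $l=K$ can hold at only $O(1)$ grid points for a given $x$.
There are $\asymp\hbar^{2/n}/w$ grid points. The flat set therefore has measure
$\gtrsim\hbar^{K/2+2/n-1/(K+1)}$, and (\ref{low}) gives $N^{\nu_{n,j}(p)}$, by
(\ref{ring}).
\end{proof}

\subsection{The counting function}

\begin{proof}[Proof of Theorem \ref{T2}]
With $\omega=2/j$, we have
\begin{equation}\label{cmp}
\nu_{n,j}(p)\le p(1-\omega)-\sum_{l\ge1}(1-\omega l)_++\omega-\frac2n .
\end{equation}
This is an equality for $j\le n$. For $j>n$ it holds because the terms
$(a,b)=(n,0)$ and $(0,n)$ in (\ref{nu}) contribute $-2(1-n/j)\le\omega-2/n$.

The right-hand side of (\ref{cmp}) is concave and piecewise linear in
$\omega\in(0,1]$, and it tends to $-\infty$ as $\omega\to0$. Its corners are at
$\omega=1/(K+1)$, where it equals $\mu_K(p)-2/n$. For $p\ge2$ its value at
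$\omega=1$ is at most its value at $\omega=1/2$. Hence $\nu_n(p)\le\mu(p)-2/n$.
Part (a) now follows from Theorem \ref{T1}(a) and the triangle inequality, the
traces with $n=1,2$ being treated as divisors of $4$.

Suppose next that $(E_K)$ holds. By (V), any area-preserving germ whose jet is
close to that of the given map is matched, to the required order, by a member
of the ensemble. So for every $\vartheta'$ near $\vartheta$ there is a member
whose map is $z\mapsto e^{i\vartheta'}z+O(|z|^{2K+1})$ in the same coordinates.
For all large $n$ we may take $\vartheta'=2\pi l/n$ with $l$ coprime to $n$.
The ensemble then contains a bifurcation of type $(n,2K+2)$. Theorem
\ref{T1}(b) and (\ref{ring}) give
\[
\av{|\Tr U^n|^p}\gtrsim N^{\mu_K(p)-2/n}.
\]
A Fourier coefficient is bounded by the $L^p$ norm, so both $M_p$ and $M_{p,n}$
are at least $(2\pi n)^{-p}\av{|\Tr U^n|^p}$. Taking $n=T$, and then
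$n>2/\varepsilon$, proves (b).
\end{proof}

It remains to justify two remarks in the Introduction. At an elliptic fixed
point, (V) lets us arrange that the multipliers are not cube roots of unity.
The Birkhoff normal form then removes the quadratic terms, which gives $(E_1)$.
Since $\mu(2)=\mu_1(2)=1$, the second moment stated in the abstract follows.

Secondly, for any $\Gamma$ there is a smooth Hamiltonian whose map is a
rotation through $2\pi/n$ near the origin. By density and (V), any finite jet
of that map is matched by $H_0$ plus a finite combination of the $u_k$. A given
bifurcation is therefore present once finitely many $\sigma_k$ are large enough.

\section*{Appendix - The integral over an annulus}

We prove Lemma \ref{L2}. The tool is the following theorem of Drury
\cite{Dru}; see also \cite{BOS}. Let $\psi$ be a smooth curve in $\mathbb R^K$,
defined on a compact interval, with $\det(\psi',\dots,\psi^{(K)})\ne0$. Put
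$s_K=K(K+1)/2$. Then
\begin{equation}\label{drury}
\Big\|\int e^{ix\cdot\psi(t)}g(t)\,dt\Big\|_{L^p(\mathbb R^K)}\lesssim
\|g\|_{L^q}\qquad\text{for }p>s_K+1,\quad q=\frac p{p-s_K}.
\end{equation}
For $K=1$ this is the Hausdorff--Young inequality. Note that $q<p$.

Write $y=\sqrt I\,e^{i\varphi}$. Let $c$ denote the coefficients of the
non-radial monomials in ${\cal A}$, let $Q_c$ be the corresponding part of the
phase, and put
\[
g_c(I)=\int_0^{2\pi}e^{iQ_c(I,\varphi)}F\,d\varphi .
\]
Let $I,\dots,I^K$ be the radial monomials in ${\cal A}$. By (\ref{drury}) for
the curve $(I,\dots,I^K)$, it suffices to show that
\begin{equation}\label{goal}
\int\|g_c\|_{L^q[1,2]}^p\,dc\lesssim1,\qquad p/q=p-s_K .
\end{equation}

For ${\cal R}_K$ there is no $c$, and nothing to prove. For ${\cal R}_K^+$ we
have $Q_c=cI^{n/2}\cos n\varphi$. The image of $F\,d\varphi$ under
$u=\cos n\varphi$ has density $O((1-u^2)^{-1/2})$, which lies in $L^{p/(p-1)}$
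because $p>2$. The Hausdorff--Young inequality gives
$\int|g_c(I)|^pdc\lesssim1$ for each $I$. Since $q<p$, (\ref{goal}) follows.

Now let ${\cal A}={\cal P}_m$, so that $K=\lfloor m/2\rfloor$. Put
$L=\lfloor(m-n)/2\rfloor$ and $B_l=\lfloor(m-2l)/n\rfloor$. The non-radial
monomials are $I^l\,{\rm Re}\,y^{bn}$ and $I^l\,{\rm Im}\,y^{bn}$, with
$0\le l\le L$ and $1\le b\le B_l$. Hence
\begin{equation}\label{W}
W({\cal P}_m)=s_K+\Lambda+\frac n2\sum_{l=0}^LB_l(B_l+1),\qquad
\Lambda=\sum_{l=0}^L2lB_l .
\end{equation}
We need two inequalities:
\begin{equation}\label{two}
W({\cal P}_m)-s_K\ge\Lambda+L+1,\qquad
W({\cal P}_m)\ge\sum_{l=0}^L\big(B_l(2B_l+1)+1\big).
\end{equation}
The first holds because every $B_l\ge1$. For $n\ge4$ the second holds term by
term. For $n=3$ it is equivalent to
\[
L+1+\sum_l\tfrac12B_l(B_l-1)\le s_K+\Lambda .
\]
Here $L+1\le K\le s_K$. The sum on the left is the sum of $i$ over the pairs of
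non-negative integers $(l,i)$ with $2l+3i\le m-3$, while $\Lambda/2$ is the sum
of $l$ over the same pairs. If such a pair has $i>l$, then $(i,l)$ is also such
a pair. So the first sum is at most the second, and (\ref{two}) is proved.

Since $p>W({\cal P}_m)$, we can choose exponents $p_l>B_l(2B_l+1)+1$ with
$\sum_lp_l<p$. Fix distinct $I_0,\dots,I_L\in[1,2]$ and expand the phase in the
Newton basis:
\[
Q_c={\rm Re}\sum_{l=0}^L\sum_{b=1}^{B_l}c_{b,l}\,I^{bn/2}e^{ibn\varphi}
\prod_{k<l}(I-I_k).
\]
The change to the complex coefficients $c_{b,l}$ is triangular and preserves
measure. The value $g_c(I_l)$ depends only on the $c_{b,k}$ with $k\le l$.

We integrate successively over the coefficients with $l=L,L-1,\dots,0$. At each
stage we apply (\ref{drury}) to the non-degenerate curve
$(e^{ibn\varphi})_{1\le b\le B_l}$ in $\mathbb R^{2B_l}$, absorbing the terms
with $k<l$ into $F$. The result is
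\begin{equation}\label{vand}
V\int\prod_{l=0}^L|g_c(I_l)|^{p_l}\,dc\lesssim1,\qquad
V=\prod_{l=0}^L\prod_{k<l}|I_l-I_k|^{2B_l}.
\end{equation}

For $\delta>0$, let $\ell(c,\delta)\le1$ be the measure of the set
$X=\{I\in[1,2]:|g_c(I)|\ge\delta\}$. Choose points of $X$ one after another,
each at distance $\gtrsim\ell$ from the earlier ones. This shows that
$\int_{X^{L+1}}V\gtrsim\ell^{\Lambda+L+1}$. Now integrate (\ref{vand}) over
$I_0,\dots,I_L$. By the first inequality in (\ref{two}) we have
$p/q\ge\Lambda+L+1$, and so
\[
\int\ell(c,\delta)^{p/q}\,dc\le\int\ell(c,\delta)^{\Lambda+L+1}\,dc
\lesssim\delta^{-\sum_lp_l}.
\]
Finally, $\|g_c\|_q^q\lesssim\sum_\delta\delta^q\ell(c,\delta)$, where $\delta$
runs over the dyadic numbers not exceeding $2\pi$. Minkowski's inequality in
$L^{p/q}(dc)$ gives
\[
\Big(\int\|g_c\|_q^p\,dc\Big)^{q/p}\lesssim
\sum_\delta\delta^{\,q(1-\sum_lp_l/p)}<\infty .
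\]
This is (\ref{goal}), and Lemma \ref{L2} is proved.

\end{document}
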